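\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\row}{row}

\begin{document}
\title[Projective toric manifolds of every Picard number]{A finite classification of projective toric manifolds and their real loci for every Picard number}
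\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 57S12, 52B20, 14E30}
\keywords{toric manifolds, real toric manifolds, Delzant polytopes, Picard number, Betti numbers}

\begin{abstract}
We prove that the smooth projective toric varieties of a given Picard number~$p$, in all dimensions together, form finitely many families, each described by a matrix whose entries are constants or free integer parameters.
The families can be computed from~$p$.
This extends the classifications of Kleinschmidt and Batyrev to every Picard number.
It follows that one can decide whether a simple polytope has the combinatorial type of a Delzant polytope, and whether a mod~$2$ characteristic map comes from a projective toric manifold.
For each $p$, we also obtain an algorithm that lists the projective real toric manifolds, their rational Betti numbers, and those among them that are venustus in the sense of Choi and Yoon.
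\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a \emph{toric manifold} we mean a complete non-singular toric variety~$X$, and by a \emph{real toric manifold} its set $X^\R$ of real points.
The projective ones come from \emph{Delzant polytopes}, the simple polytopes in which the primitive facet normals at each vertex form a lattice basis.
If the polytope has dimension $n$ and $m$ facets, then $X$ has Picard number $p=m-n$.
Let $K$ be the simplicial complex on $[m]=\{1,\ldots,m\}$ recording which facets meet, and let $\lambda$ be the $n\times m$ matrix of inward normals.
Then $X^\R$ depends only on $K$ and the mod~$2$ reduction $\lambda^\R$ of $\lambda$. By \cite{ST,CPtorsion}, its rational Betti numbers are
\begin{equation}\label{eq:betti}
\beta_k(X^\R)=\sum_{\omega\in\row\lambda^\R}\widetilde\beta_{k-1}(K_\omega),
\end{equation}
where $K_\omega$ is the subcomplex induced on the support of $\omega$.

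Choi and Yoon \cite{CY} evaluated this sum for chordal nestohedra in terms of alternating permutations.
In their examples, a sum of $w$ distinct rows of $\lambda^\R$ contributes only in degree $k=\lceil w/2\rceil$.
They call a pair $(K,\lambda^\R)$ with this property \emph{venustus}, and they ask which real toric manifolds have it \cite[Section~7]{CY}.
We say that $X^\R$ is venustus if the property holds for some choice of lattice basis.

A question about all real toric manifolds leads at once to an older one: which pairs $(K,\lambda)$ occur?
The obvious necessary conditions do not suffice.
For example, a Delzant $3$-polytope must have a triangular or quadrangular facet \cite{Del}, and a mod~$2$ characteristic map need not have any integral lift \cite{CJ}.

Toric manifolds were classified by Kleinschmidt \cite{Kle} for $p=2$, by Batyrev \cite{Bat} for $p=3$, and by Choi, Jang and Vall\'ee \cite{CJV} for $p=4$.
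See \cite{Oda} for surfaces and for threefolds with $p\le5$, and \cite{CV} for recent work on the complexes with $p=5$.
For general $p$, Choi and Park \cite{CP1,CP2} showed that $K$ arises by simplicial wedges from one of finitely many complexes.
Even for a single $K$, however, the conditions on $\lambda$ form a system of nonlinear Diophantine equations and inequalities.
To our knowledge, no general description of its solutions was known, nor an algorithm to decide whether there is one.
We give both in the projective case.

We use the quotient construction of toric varieties.
A \emph{frame} of rank $p$ on $[m]$ is a nonempty family $\cF$ of $p$-element subsets of $[m]$ such that
\begin{equation}\label{eq:frame}
\text{for $\gamma\in\cF$ and $i\in[m]\setminus\gamma$, there is $i'\in\gamma$ with $(\gamma\setminus\{i'\})\cup\{i\}\in\cF$.}
\end{equation}
An integer $p\times m$ matrix $Q=(q_1,\ldots,q_m)$ is \emph{admissible} for $\cF$ if $\{q_i : i\in\gamma\}$ is a basis of $\Z^p$ for each $\gamma\in\cF$, and the cones spanned by these bases have a common interior point.
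In this case, let $(\C^*)^p$ act on $\C^m$ with weights $q_i$. Then
$$
X(\cF,Q)=\{z\in\C^m : \supp z\text{ contains a member of }\cF\}\big/(\C^*)^p
$$
is a projective toric manifold of Picard number at most $p$.
Every projective toric manifold has this form, where $\cF$ consists of the complements of the maximal faces of $K$, and $Q$ is a \emph{weight matrix}, that is, a matrix whose rows form a basis of $\ker\lambda\cap\Z^m$.

Three more notions are needed to state the result.
\begin{itemize}
\item A \emph{cell} is a set $\{(a_1,\ldots,a_d)\}\times\Z^{p-d}\subset\Z^p$ with $0\le d\le p$. We write it as $(a_1,\ldots,a_d,*,\ldots,*)$.
\item A \emph{pattern} of rank $p$ is a frame $\cF$ of rank $p$ on some $[r]$, together with sets $C_1,\ldots,C_r\subset\Z^p$, each a nonempty finite union of cells.
\item For a surjection $\pi\colon[m]\to[r]$, let $\pi^*\cF$ be the frame of all subsets of $[m]$ that $\pi$ maps bijectively onto members of $\cF$. A \emph{member} of the pattern is a pair $(\pi^*\cF,Q)$, with $m$ and $\pi$ arbitrary, such that $q_i\in C_{\pi(i)}$ for all $i$.
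\end{itemize}
In this language, Kleinschmidt's classification consists of the single pattern $\cF=\{\{1,2\}\}$, $C_1=(1,*)$, $C_2=(0,1)$, and Batyrev's consists of two patterns.
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $p\ge1$, there is a finite list of patterns of rank $p$, computable from~$p$, with the following properties.
\begin{enumerate}
\item Every member of every pattern in the list is admissible, and so defines a projective toric manifold.
\item Every projective toric manifold of Picard number $p$, of any dimension, is defined by such a member.
\end{enumerate}
\end{theorem}

We deduce it from a normal form for a single manifold, in which every entry of the weight matrix is either bounded or unconstrained.

\begin{theorem}\label{thm:normal}
Let $X$ be a projective toric manifold of dimension $n\ge1$ and Picard number $p$, and put
$$
m=n+p,\qquad B=2^{(m+8)^{\min(n,p)+2}}.
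$$
Then there are a weight matrix $Q$ of $X$ and integers $0\le d_1,\ldots,d_m\le p$ such that
\begin{enumerate}
\item the first $d_i$ entries of $q_i$ have absolute value at most $B$, and
\item $Q$ stays admissible for the frame of $X$ when all its other entries are replaced by arbitrary integers.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:decide}
It is decidable whether a simplicial complex $K$ comes from a Delzant polytope, and whether a pair $(K,\lambda^\R)$ does.
In each fixed dimension, both problems belong to $\mathrm{NP}$.
\end{corollary}

The next corollary gives, for each Picard number, an algorithmic answer to the projective case of the question of Choi and Yoon.
Let $\cF$ be a frame of rank $p$ on $[r]$, let $\bar q_1,\ldots,\bar q_r\in\Z_2^p$, and let $J=(j_1,\ldots,j_r)$ be a tuple of positive integers, with $j_i\ge2$ if $i$ lies in every member of $\cF$.
Repeating $\bar q_i$ exactly $j_i$ times gives a matrix $\bar Q_J$ over $\Z_2$ and a frame $\pi^*\cF$ on its columns.
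Let $M$ be the complex on $[r]$ whose maximal faces are the complements of the members of $\cF$.

\begin{corollary}\label{cor:real}
For every $p$, one can compute finitely many tuples $(\cF,\bar q_1,\ldots,\bar q_r)$ such that, up to the order of the columns, the pairs $(\pi^*\cF,\bar Q_J)$ are exactly the frames and mod~$2$ weight matrices of the projective toric manifolds of Picard number $p$.
The corresponding real toric manifolds $X_J^\R$ satisfy
$$
\sum_k\beta_k(X_J^\R)\,t^k=\sum_{\substack{I\subset[r]\\ \sum_{i\in I}j_i\bar q_i=0}}t^{\sum_{i\in I}(j_i-1)}\sum_{l\ge0}\widetilde\beta_{l-1}(M_I)\,t^l .
$$
For each tuple, the set of $J$ for which $X^\R_J$ is venustus is a computable finite union of translates of finitely generated submonoids of $\Z_{\ge0}^r$.
\end{corollary}

In Section~\ref{sec:shrink}, we push the facets of the polytope inward until it collapses, and repeat this with what remains.
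This is the polyhedral form (see \cite{DHNP}) of Reid's toric minimal model program \cite{Reid}. Its iteration was used in \cite{FOOO,McD} to define a central point of a moment polytope.
The quantity that decreases along the way is Reid's volume of the shed.
We use it to produce a flag of subspaces of $\R^m$ whose height is bounded in terms of $m$.

The flag already places $X$ in a bounded family of non-singular fans, but it does not ensure that the other members are projective.
The key step, in Section~\ref{sec:bounded}, is that every relation which could obstruct projectivity is bounded modulo the appropriate step of the flag.
Section~\ref{sec:proof} completes the proofs. There we also use the grouping of columns modulo~$2$ introduced in \cite{CP2}.

Our bounds are far too large for practical enumeration, and different members may define isomorphic manifolds.
We do not classify non-projective toric manifolds. Indeed, Section~\ref{sec:examples} shows that the normal form fails for them.
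The last section lists some open problems.

\section{Preliminaries}

\subsection{Delzant polytopes and weight matrices}\label{sec:notation}
Write a Delzant polytope with $m$ facets as
$$
P=\{x\in\R^n : L_i(x)\ge0\text{ for all }i\in[m]\},\qquad L_i(x)=\langle v_i,x\rangle+\psi_i,
$$
with $v_i\in\Z^n$ primitive.
We regard $\lambda$ as the map $\R^m\to\R^n$ sending $e_i$ to $v_i$, and call the elements of its kernel \emph{relations}.
For $c\in\R^m$, put
$$
\psi(c)=\sum_ic_i\psi_i,\qquad \deg c=\sum_i c_i,\qquad L_c=\sum_ic_iL_i=\langle\lambda c,\cdot\,\rangle+\psi(c).
$$
For $I\subset[m]$, let $\R^I$ be the corresponding coordinate subspace.

We identify a vertex of $P$ with the set $\sigma\subset[m]$ of facets containing it.
The complements of the vertices form a frame, because every edge has two ends.
The restriction of $\lambda$ to $\R^\sigma$ has an integral inverse $S_\sigma\colon\R^n\to\R^\sigma$.
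Using $S_\sigma$ on the cone of the normal fan spanned by $\{v_i : i\in\sigma\}$, we obtain a continuous piecewise linear map $S\colon\R^n\to\R^m_{\ge0}$.
Since $L_{S(y)}$ is nonnegative on $P$ and vanishes at a vertex,
\begin{equation}\label{eq:support}
\min_{x\in P}\langle y,x\rangle=-\psi(S(y)).
\end{equation}

Let $\cW$ be the set of pairs $\alpha=(\sigma,u)$, where $\sigma$ is a vertex and $u\notin\sigma$. Each pair gives a relation
$$
c_\alpha=e_u-S_\sigma v_u .
$$
The number $\psi(c_\alpha)$ is the value of $L_u$ at $\sigma$, so
\begin{equation}\label{eq:positive}
\psi(c_\alpha)>0\quad\text{for all }\alpha\in\cW.
\end{equation}
We recall the standard dictionary between $\lambda$ and $Q$.

\begin{lemma}\label{lem:gale}
Let $\cF$ be a frame of rank $p$ on $[m]$, let $\lambda\colon\Z^m\to\Z^{m-p}$ be surjective, and let the rows of $Q$ be a basis of its kernel.
Then $Q$ is admissible if and only if
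\begin{enumerate}
\item $\lambda$ maps $\Z^\sigma$ isomorphically onto $\Z^{m-p}$ whenever $[m]\setminus\sigma\in\cF$, and
\item no nontrivial nonnegative combination of the resulting vectors $c_\alpha$ is zero.
\end{enumerate}
In this case, $X(\cF,Q)$ is the toric manifold of a Delzant polytope, whose facets correspond to the indices that do not lie in every member of $\cF$.
\end{lemma}

\begin{proof}
Let $\gamma=[m]\setminus\sigma\in\cF$, and let $Q_\gamma$ be the corresponding square submatrix.
Condition (1) for $\sigma$ and the condition $\det Q_\gamma=\pm1$ both say that $\Z^m=\Z^\sigma\oplus\ker\lambda$.
When they hold, the $c_{(\sigma,u)}$ are the rows of $Q_\gamma^{-1}Q$. Thus the numbers $\psi(c_{(\sigma,u)})$ are the coordinates of $Q\psi$ in the basis $\{q_u : u\in\gamma\}$.
By Gordan's theorem, some $\psi$ makes them all positive if and only if (2) holds.

Let $\theta$ be a common interior point of the cones, and consider the polyhedron $\{x\in\R^m_{\ge0} : Qx=\theta\}$.
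For each $\gamma\in\cF$, it has a simple unimodular vertex with support $\gamma$.
The edges at this vertex have supports $\gamma\cup\{i\}$. By \eqref{eq:frame}, each of them ends at another vertex of the same kind.
The graph of a pointed polyhedron is connected, so there are no other vertices and no unbounded edges.
Hence the polyhedron is a Delzant polytope, and $X(\cF,Q)$ is the usual quotient presentation of its toric manifold \cite[Chapters~5 and~14]{CLS}.
\end{proof}

\subsection{Repeated columns}
The following observation is due to Choi and Park \cite{CP2}.

\begin{lemma}\label{lem:parity}
Let $Q$ be admissible for a frame $\cF'$ of rank $p$, and let the fibers of $\pi\colon[m]\to[r]$ be the classes of columns that are congruent modulo~$2$.
Then $r<2^p$, and $\cF'=\pi^*\cF$ for a frame $\cF$ on $[r]$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, every column lies in a basis of $\Z^p$, so it is nonzero modulo~$2$.
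A member of $\cF'$ meets each fiber at most once.
Thus, if $i\notin\gamma$ lies in the same fiber as an element of $\gamma$, that element must be the $i'$ in \eqref{eq:frame}.
So membership in $\cF'$ depends only on the image under $\pi$, and these images inherit \eqref{eq:frame}.
\end{proof}

Let $\cF$ be a frame on $[r]$. We call a tuple $(A_1,\ldots,A_r)$ of nonempty subsets of $\R^p$ \emph{admissible} if there is $\theta\in\R^p$ with the following property: for all $\gamma\in\cF$ and all choices of $q_i\in A_i$ $(i\in\gamma)$, these vectors have determinant $\pm1$, and $\theta$ is interior to their cone.
An integer matrix is admissible for $\pi^*\cF$ exactly when its sets of columns over $1,\ldots,r$ form an admissible tuple.

\begin{lemma}\label{lem:convex}
If $(A_1,\ldots,A_r)$ is admissible, then so is the tuple of convex hulls.
\end{lemma}

\begin{proof}
Fix $\gamma$.
Each $q_i$ lies on the same side as $\theta$ of the hyperplane spanned by the other chosen vectors.
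Changing one vector at a time, we see that the determinant has a constant value $\varepsilon=\pm1$.
By Cramer's rule, $\theta$ is interior to the cone if and only if each determinant obtained by replacing one vector by $\theta$ has sign $\varepsilon$.
Both conditions pass to convex hulls by multilinearity.
\end{proof}

\subsection{Subspaces of bounded height}
Lengths $|c|$ and distances in $\R^m$ are Euclidean.
A subspace has \emph{height at most $h$} if it is spanned by integer vectors of length at most $h$.
The following estimates are standard; the last is a form of Hoffman's bound \cite{Hof}.

\begin{lemma}\label{lem:height}
Let $G\subset\R^m$ have height at most $h$, where $h\ge1$.
\begin{enumerate}
\item Suppose that the integer vectors $a_1,\ldots,a_r$ have length at most $h$ and are linearly independent modulo $G$. Then $|\mu_i|\le h^m\dist(\sum_l\mu_la_l,G)$ for all real $\mu_1,\ldots,\mu_r$.
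\item Every $c\in\Z^m$ is congruent modulo $G$ to an integer vector of length at most $\dist(c,G)+mh$.
\item If $\R^{\supp c}\cap G=0$, then $|c|\le mh^m\dist(c,G)$.
Every $c\in\R^m$ is congruent modulo $G$ to a vector $\hat c$ with $\R^{\supp\hat c}\cap G=0$ such that each $\hat c_i$ is zero or has the sign of $c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the distance from $a_i$ to the span of $G$ and the other $a_l$ is a ratio of volumes of two lattice parallelepipeds. The numerator is at least $1$, and the denominator is at most $h^m$.

For (2), expand the point of $G$ nearest to $c$ in a basis of short integer vectors, and round the coefficients.

The first part of (3) is (1) applied to unit vectors.
For the second, choose $\hat c$ with minimal support subject to the congruence and the sign condition.
If a nonzero $g\in G$ were supported in $\supp\hat c$, we could move $\hat c$ in the direction $g$ or $-g$ until an entry first vanishes, contradicting minimality.
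\end{proof}

\section{Shrinking a Delzant polytope}\label{sec:shrink}

Shrinking destroys the Delzant property, so we work in a larger class.
A \emph{system} consists of a lattice $N$ of rank $n\ge1$ and finitely many functions $L_i=\langle v_i,\cdot\,\rangle+\psi_i$ on the dual space of $N_\R$, such that
\begin{itemize}
\item the $v_i$ are nonzero elements of $N$,
\item the $\psi_i$ are linearly independent over $\Q$, and
\item $P=\{x : L_i(x)\ge0\text{ for all }i\}$ is nonempty and bounded.
\end{itemize}
Redundant inequalities are allowed.
A rational relation $c$ among the inequalities that are tight at a point satisfies $\psi(c)=0$, so it is zero.
Thus exactly $n$ inequalities are tight at each vertex, and we identify the vertex with the set $\sigma$ of their indices.
The \emph{weight} of the system is $\sum_\sigma|\det(v_i : i\in\sigma)|$.
For a Delzant polytope, this is the number of vertices.

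Put $P(t)=\{x : L_i(x)\ge t\text{ for all }i\}$, and let $s$ be the largest $t$ with $P(t)\neq\emptyset$.

\begin{lemma}\label{lem:step}
For a system of weight $w$, we have $s>0$. Moreover, there are a set $\cR$ of integer relations and a set $E$ of at least two indices with the following properties, where $V=\spn(v_i : i\in E)$.
\begin{enumerate}
\item Each $c\in\cR$ satisfies $\sum_i|c_i|\le2w$, and $\psi(c)=t\deg c$ for some $0<t\le s$.
\item The relations supported in $E$ are the multiples of one element of $\cR$, which is positive on $E$. The polytope $P(s)$ lies in $A=\{x : L_i(x)=s\text{ for }i\in E\}$.
\item If $V\ne N_\R$, then, for a suitable origin of $A$, the functions $(L_i-s)|_A$ with $v_i\notin V$ form a system for the lattice $N/(N\cap V)$. Its polytope is $P(s)$, and its weight is at most $w$.
\item For every vertex $\sigma$ of $P$, there is a vertex $\sigma'$ of the new system such that $\R^{E\cup\sigma'}\subset\R^\sigma+\spn\cR$. Here $\sigma'=\emptyset$ if $V=N_\R$.
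\end{enumerate}
\end{lemma}

\begin{proof}
For each set $\sigma$ indexing a basis of $N_\R$, let $x_\sigma(t)$ be the point where $L_i=t$ for all $i\in\sigma$.
Let $K_t$ be the set of $\sigma$ with $x_\sigma(t)\in P(t)$, and let $w_t$ be the sum of the absolute values of their determinants.

Call $t\in[0,s]$ \emph{critical} if the normals of the inequalities tight at some point of $P(t)$ are linearly dependent.
A nonzero rational relation $c$ among them satisfies $\psi(c)=t\deg c$. Since $\psi(c)\ne0$, we have $t\neq0$ and $\deg c\ne0$.
If $c'$ is another such relation for the same $t$, possibly at another point, then $\psi$ vanishes on $(\deg c')c-(\deg c)c'$, so $c$ and $c'$ are proportional.
Hence each critical time determines a unique primitive integer relation $c$ with $\deg c>0$.
This relation has minimal support, so there are finitely many critical times.
Let $\cR$ be the set of these relations.

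For each $\sigma$, the set of $t$ with $\sigma\in K_t$ is a closed interval, and an additional inequality is tight at each endpoint. Therefore $K_t$ changes only at critical times.

Let $t$ be critical, with relation $c$.
At a vertex of $P(t)$, either $n$ or $n+1$ inequalities are tight, and the second case occurs at least once.
In the first case, the basis belongs to $K_{t'}$ for all $t'$ near $t$.
In the second case, the set $T$ of tight indices contains $\supp c$, and the bases in $T$ are the sets $T\setminus\{u\}$ with $c_u\neq0$.
For such a basis,
$$
L_u\big(x_{T\setminus\{u\}}(t')\big)-t'=\frac{(t-t')\deg c}{c_u}.
$$
So the bases with $c_u>0$ are present just before $t$, and those with $c_u<0$ replace them just after $t$.
By Cramer's rule, the determinant of $T\setminus\{u\}$ has absolute value $\nu_T|c_u|$, where $\nu_T$ is a positive integer.
It follows that the weight drops by $\sum_T\nu_T\deg c>0$ as we pass $t$, and that
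$$
\sum_u|c_u|\le2\sum_{c_u>0}c_u\le2w_{t-\varepsilon}\le2w
$$
for small $\varepsilon>0$. This proves (1).

If $c\ge0$, then the identity $L_c=t\deg c$ shows that $t=s$.
Conversely, no basis is present after time $s$. So $s$ is critical, its relation $c$ is nonnegative, and every vertex of $P(s)$ has $n+1$ tight indices.
In particular, $s>0$.
Put $E=\supp c$ for this last relation. Then $|E|\ge2$ because the $v_i$ are nonzero, and (2) follows.

For (3), note that $s\in\sum_{i\in E}\Q\psi_i$. Choose an origin in $A$ whose coordinates lie in the same $\Q$-vector space.
The new constant terms are congruent to the old ones modulo this space, so they are linearly independent over $\Q$.
The omitted inequalities are constant on $A$, so the new polytope is $P(s)$.
A vertex with tight set $T$ becomes the vertex $T\setminus E$ of the new system. Its determinant in $N/(N\cap V)$ divides that of $T\setminus\{u\}$ for any $u\in E$.
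Hence the new weight is at most $w_{s-\varepsilon}\le w$.

For (4), follow $\sigma$ forward in time.
Whenever the current basis $T\setminus\{u\}$ disappears at a time $t<s$, replace it by some $T\setminus\{u'\}$ with $c_{u'}<0$.
Since $\R^{T\setminus\{u\}}+\R c=\R^T$, the coordinate subspace of the current basis stays in $\R^\sigma+\spn\cR$.
At time $s$, we reach a tight set $T=E\cup\sigma'$, and the same identity gives (4).
\end{proof}

We now return to a Delzant polytope $P$ with $m$ facets.
A small change of $\psi$ does not alter the normal fan, so we may assume that the $\psi_i$ are linearly independent over $\Q$.
Put
$$
\kappa=2^{(m+1)^2},\qquad\text{so that}\qquad \kappa\ge m\,2^{m(m+1)}\quad\text{and}\quad\kappa\ge512 .
$$

\begin{proposition}\label{prop:flag}
After a translation of $P$ with $0\in P$, there are an integer $k\le\min(n,p)$, positive numbers $s_1<\cdots<s_k$, disjoint sets $E_1,\ldots,E_k\subset[m]$, and subspaces
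$$
0=G_0\subset G_1\subset\cdots\subset G_k=\R^m
$$
with the following properties, where $V_j=\lambda G_j$ and $G_j^\circ=G_j\cap\lambda^{-1}(V_{j-1})$.
\begin{enumerate}
\item[(P1)] $G_j$ and $G_j^\circ$ have height at most $2^m$.
\item[(P2)] $\R^{E_1\cup\cdots\cup E_j}$ is contained in $G_j$, and $\lambda$ maps it onto $V_j$.
\item[(P3)] $S_\sigma V_j\subset G_j$ for every vertex $\sigma$.
\item[(P4)] $|\psi(g)|\le\kappa s_j|g|$ for all $g\in G_j$.
\item[(P5)] $\psi_i\ge s_j$ whenever $v_i\notin V_{j-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $s_0=0$, $V_0=0$ and $A_0=\R^n$, and apply Lemma~\ref{lem:step} repeatedly.
The $j$th system consists of the functions $L_i-s_{j-1}$ on $A_{j-1}$, for $v_i\notin V_{j-1}$.
Write its final time as $s_j-s_{j-1}$. Let $\cR_j$, $E_j$ and $A_j$ be the data given by the lemma, and put $V_j=V_{j-1}+\spn(v_i : i\in E_j)$.
We stop when $V_k=\R^n$. Then $A_k$ is a point lying in the polytopes of all stages, and we translate it to the origin.
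This gives (P5).
The $E_j$ are disjoint and $\sum_j(|E_j|-1)=n$, so $k\le n$ and $n+k\le m$.

Put $R_j=\spn(\cR_1\cup\cdots\cup\cR_j)$ and $G_j=R_j+\R^{E_1\cup\cdots\cup E_j}$.
Since $\lambda R_j\subset V_{j-1}$, we have $\lambda G_j=V_j$, and (P2) holds.
By Lemma~\ref{lem:step}(2), $G_j^\circ=G_{j-1}+R_j$.
All weights are at most $\binom mn\le2^{m-1}$, which gives (P1).

Let $l\le j$.
For $i\in E_l$, we have $\psi_i=s_l$.
For $c\in\cR_l$, the function $L_c$ is constant on $A_{l-1}$, which contains the origin. Its value is $t\deg c$ for some $0<t\le s_l$.
Thus $|\psi|\le2^ms_j$ on all our generators of $G_j$.
Expand $g\in G_j$ in a basis chosen among them. By Lemma~\ref{lem:height}(1), the coefficients have absolute value at most $2^{m^2}|g|$, and (P4) follows.

Let $\sigma$ be a vertex of $P$.
Repeated use of Lemma~\ref{lem:step}(4) gives $\R^{E_j}\subset\R^\sigma+R_j$.
So, for $i\in E_j$, some $a\in\R^\sigma$ is congruent to $e_i$ modulo $R_j$. Then $a\in G_j$, and $\lambda a\equiv v_i$ modulo $V_{j-1}$.
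By induction on $j$, we get $\lambda(\R^\sigma\cap G_j)=V_j$, which is (P3).
In particular, $G_k$ contains every $\R^\sigma$, so $G_k=\R^m$.
\end{proof}

\section{Relations that obstruct projectivity}\label{sec:bounded}

We keep the data of Proposition~\ref{prop:flag}.
Define subsets $\cW=\cW_k\supset\cW_{k-1}\supset\cdots\supset\cW_0$ by
\begin{equation}\label{eq:W}
\cW_{j-1}=\big\{\alpha\in\cW_j : -c_\alpha\in G_j+\cone(c_\delta : \delta\in\cW_j)\big\}.
\end{equation}
In other words, $\cW_{j-1}$ consists of the pairs that occur in some nonnegative dependency, modulo $G_j$, among the relations indexed by $\cW_j$.

\begin{example}
Consider the Hirzebruch surface with normals $(1,0)$, $(0,1)$, $(-1,a)$, $(0,-1)$, where $a\ge2$.
Its trapezoid collapses first to a segment and then to a point, so $k=2$ and $G_1=\R^{\{2,4\}}$.
The vectors $c_\alpha$ are
$$
e_2+e_4,\qquad e_1+e_3-ae_2,\qquad e_1+e_3+ae_4 .
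$$
All pairs belong to $\cW_1$, and all three vectors are bounded modulo $G_1$, independently of $a$.
Only the pairs giving the first vector belong to $\cW_0$.
\end{example}

The aim of this section is to prove the same kind of boundedness in general.
We first show that $P$ is thick in the directions that collapse at time $s_j$.

\begin{lemma}\label{lem:ball}
Let $\xi$ be a linear function on $G_j$ that vanishes on $G_j^\circ$ and has norm at most $s_j$.
Then there is $x\in P$ such that $\langle\lambda g,x\rangle=\xi(g)$ for all $g\in G_j$.
\end{lemma}

\begin{proof}
Since $G_j\cap\ker\lambda\subset G_j^\circ$, the function $\xi$ descends to a function $\bar\xi$ on $V_j$.
We must show that $\bar\xi$ lies in the image of $P$ in the dual of $V_j$.
By separation and \eqref{eq:support}, it suffices to prove $|\bar\xi(y)|\le\psi(S(y))$ for all $y\in V_j$.

By (P3), $S(y)\in G_j$.
Let $a$ be obtained from $S(y)$ by setting to zero the entries $i$ with $v_i\in V_{j-1}$.
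For these $i$, (P3) gives $e_i=S(v_i)\in G_{j-1}$. Hence $a\in G_j$ and $\xi(a)=\bar\xi(y)$.
All $\psi_i$ are nonnegative, so (P5) gives
$$
|\xi(a)|\le s_j\sum_ia_i\le\psi(a)\le\psi(S(y)).\qedhere
$$
\end{proof}

The next lemma is a version of the inequality \eqref{eq:positive} modulo $G_j$.

\begin{lemma}\label{lem:slice}
Let $c\in\R^m$ satisfy $\lambda c\in V_j$, and suppose that the indices of its negative entries lie in a vertex $\sigma$.
Then, for every $x\in P$, there is $g\in G_j$ with $|g|\le2\kappa|c|$ and $L_c(x)\ge L_g(x)$.
\end{lemma}

\begin{proof}
Write $c=c^+-c^-$ as the difference of its positive and negative parts. By assumption, $c^-=S(\lambda c^-)$.
Consider the linear program
$$
\text{minimize } L_a(x)\quad\text{subject to}\quad a\in\R^m_{\ge0},\quad\lambda a\equiv\lambda c^-\pmod{V_j}.
$$
The objective is nonnegative, and $c^+$ is feasible.
So there is a basic optimal solution $a$, that is, one for which the $v_i$ with $i\in\supp a$ are independent modulo $V_j$.

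We claim that $a=S(\lambda a)$.
Choose a vertex $\tau$ whose normal cone contains $\lambda a$. Then
$$
a-S(\lambda a)=\sum_{u\notin\tau}a_uc_{(\tau,u)}.
$$
By \eqref{eq:positive}, the feasible point $S(\lambda a)$ has a smaller objective value than $a$ unless the two are equal. This proves the claim.

The segment from $\lambda c^-$ to $\lambda a$ is parallel to $V_j$. By (P3), the increment of $S$ along each of its linear pieces lies in $G_j$.
Hence $g=a-c^-$ belongs to $G_j$.
Since $a$ is basic, $\R^{\supp a}\cap G_j=0$. Lemma~\ref{lem:height}(3) now gives $|a|\le\kappa|c^-|$, so $|g|\le2\kappa|c|$.
Finally, $L_{c^+}(x)\ge L_a(x)$ by optimality, which means that $L_c(x)\ge L_g(x)$.
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:bounded}
Put $b_j=\kappa^{(m+8)^{k-j}}$ for $0\le j\le k$. Then $\dist(c_\alpha,G_j)\le b_j$ for all $\alpha\in\cW_j$.
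\end{proposition}

\begin{proof}
The case $j=k$ is trivial.
Assume the statement for some $j\ge1$, and write $b=b_j\ge\kappa$.
For $\delta\in\cW_j$, let $\hat c_\delta$ be a representative of $c_\delta$ modulo $G_j$ as in Lemma~\ref{lem:height}(3).
Then $|\hat c_\delta|\le b^2$, and $\hat c_\delta$ satisfies the hypotheses of Lemma~\ref{lem:slice}.

Let $D$ be the set of all $x\in P$ such that $|\langle\lambda g,x\rangle|\le s_j|g|$ for all $g\in G_j$. It contains the origin and the points given by Lemma~\ref{lem:ball}.
For $x\in D$, property (P4) and Lemma~\ref{lem:slice} give
\begin{equation}\label{eq:lower}
|L_g(x)|\le2bs_j|g|\quad(g\in G_j),\qquad\qquad L_{\hat c_\delta}(x)\ge-4b^4s_j\quad(\delta\in\cW_j).
\end{equation}

Now let $\alpha=(\sigma,u)\in\cW_{j-1}$.
By \eqref{eq:W} and Carath\'eodory's theorem, $-c_\alpha\equiv\sum_\delta\mu_\delta c_\delta$ modulo $G_j$, where $\mu_\delta\ge0$, $\delta\in\cW_j$, and the $c_\delta$ that occur are independent modulo $G_j$.
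By Lemma~\ref{lem:height}(2), they have integer representatives of length at most $2b$.
Lemma~\ref{lem:height}(1) then gives $\mu_\delta\le(2b)^mb$, so $1+\sum_\delta\mu_\delta\le b^{m+2}$.
The vector $\hat c_\alpha+\sum_\delta\mu_\delta\hat c_\delta$ therefore lies in $G_j$ and has length at most $b^{m+4}$.
Applying \eqref{eq:lower} to it and to each $\hat c_\delta$, we obtain
$$
-4b^4s_j\le L_{\hat c_\alpha}(x)\le(2b^{m+5}+4b^{m+6})s_j\qquad\text{for all }x\in D.
$$
Thus any two values of $L_{\hat c_\alpha}$ on $D$ differ by at most $5b^{m+6}s_j$.

Put $g=\hat c_\alpha-c_\alpha\in G_j$.
Since $\lambda c_\alpha=0$, we have $L_{\hat c_\alpha}(x)-L_{\hat c_\alpha}(0)=\langle\lambda g,x\rangle$.
Hence $|\xi(g)|\le5b^{m+6}s_j$ for every $\xi$ as in Lemma~\ref{lem:ball}. Equivalently,
$$
\dist(g,G_j^\circ)\le5b^{m+6}.
$$

It follows that the vector $c_\alpha-e_u=\hat c_\alpha-g-e_u$, which lies in $\R^\sigma$, is within $6b^{m+6}$ of $G_j^\circ$.
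Its representative modulo $G_j^\circ$ given by Lemma~\ref{lem:height}(3) also lies in $\R^\sigma$, and has length at most $6b^{m+7}$.
By (P3),
$$
G_j^\circ\cap\R^\sigma\subset S_\sigma V_{j-1}\subset G_{j-1}.
$$
Therefore $\dist(c_\alpha,G_{j-1})\le6b^{m+7}+1\le b^{m+8}=b_{j-1}$.
\end{proof}

We now enlarge the flag by these relations. Put $H_0=0$ and, for $1\le j\le k$,
$$
H_j=G_j+\spn(c_\alpha : \alpha\in\cW_{j-1}),\qquad H_j^\circ=G_j^\circ+\spn(c_\alpha : \alpha\in\cW_{j-1}).
$$
Then
$$
H_{j-1}\subset H_j^\circ\subset H_j,\qquad \lambda H_j=V_j,\qquad H_j^\circ=H_j\cap\lambda^{-1}(V_{j-1}).
$$
By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:height}(2), all these subspaces have height at most $2b_0$.

\begin{proposition}\label{prop:twist}
Let $\lambda'=\lambda+\Delta$, where $\Delta$ is an integer matrix with $\Delta H_j\subset V_{j-1}$ for $1\le j\le k$.
Then $\lambda'$ satisfies conditions (1) and (2) of Lemma~\ref{lem:gale} for the frame of $P$.
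\end{proposition}

\begin{proof}
By (P3), $\Delta S_\sigma V_j\subset V_{j-1}$.
So $\lambda'S_\sigma=1+\Delta S_\sigma$ is a unipotent integer matrix preserving each $V_j$. This gives condition (1).

Let $c'_\alpha$ be the relations attached to $\lambda'$. We claim that
\begin{equation}\label{eq:congruent}
c'_\alpha\equiv c_\alpha\pmod{G_j}\qquad\text{for all }\alpha=(\sigma,u)\in\cW_j,\quad 0\le j\le k.
\end{equation}
This is trivial for $j=k$, so let $j<k$.
The difference $c'_\alpha-c_\alpha$ lies in $\R^\sigma$, so it equals $S_\sigma y$ for some $y$.
Since $c_\alpha\in H_{j+1}$, we have $\lambda'S_\sigma y=-\Delta c_\alpha\in V_j$.
Hence $y\in V_j$, and (P3) gives \eqref{eq:congruent}.

Suppose that $\sum_\alpha\mu_\alpha c'_\alpha=0$ with all $\mu_\alpha\ge0$.
If $\mu$ is supported in $\cW_j$ with $j\ge1$, then $\sum_\alpha\mu_\alpha c_\alpha\in G_j$ by \eqref{eq:congruent}, so $\mu$ is supported in $\cW_{j-1}$ by \eqref{eq:W}.
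By descending induction, $\mu$ is supported in $\cW_0$, where $c'_\alpha=c_\alpha$.
Now \eqref{eq:positive} forces $\mu=0$. This gives condition (2).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Use the notation of Sections~\ref{sec:shrink} and~\ref{sec:bounded} for a Delzant polytope of $X$.
Put $Z=\ker\lambda$ and $E_{<j}=E_1\cup\cdots\cup E_{j-1}$, and fix a vertex $\sigma$.
We construct the rows of $Q$ in \emph{levels} $j=1,\ldots,k$, so that
\begin{enumerate}
\item[(a)] the rows of level at most $j$ form a basis of $Z\cap H_j\cap\Z^m$, and
\item[(b)] the entries of a row of level $j$ outside $E_{<j}$ have absolute value at most $(2m)^jb_0$.
\end{enumerate}

Choose a basis $a_1,a_2,\ldots$ of $H_j^\circ$ consisting of integer vectors of length at most $2b_0$, with an initial segment spanning $H_{j-1}$.
By the Hermite normal form, $H_j^\circ\cap\Z^m$ has a basis whose $i$th vector lies in $\sum_{l\le i}[0,1]a_l$.
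So the quotient $(H_j^\circ\cap\Z^m)/(H_{j-1}\cap\Z^m)$ has a basis represented by vectors $c$ of length at most $2mb_0$.

For each such $c$, property (P3) gives $S_\sigma\lambda c\in H_{j-1}\cap\Z^m$.
By (P2), $H_{j-1}=(Z\cap H_{j-1})+\R^{E_{<j}}$. Hence
$$
S_\sigma\lambda c\equiv\sum_lt_lz_l\pmod{\R^{E_{<j}}},
$$
where the $z_l$ are the rows of lower levels and $t_l\in\R$.
We take the relations
$$
c-S_\sigma\lambda c+\sum_l\lfloor t_l\rfloor z_l
$$
as the rows of level $j$.
They represent the same basis of the quotient, and $Z\cap H_j\subset H_j^\circ$, so (a) holds.
Outside $E_{<j}$, such a row agrees with $c-\sum_l(t_l-\lfloor t_l\rfloor)z_l$, so (b) follows by induction.

Order the rows by level.
For $i\in E_j$, let $d_i$ be the number of rows of level at most $j$. For all other $i$, let $d_i=p$.
Since $(2m)^kb_0\le2^{(m+8)^{k+2}}\le B$, assertion (1) holds.

For (2), suppose that each row $z$ of level $j$ is replaced by $z+Y(z)$, where $Y(z)\in\Z^{E_{<j}}\subset G_{j-1}$.
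Extend $Y$ linearly to $Z$, and put
$$
U=1+Y\circ(1-S_\sigma\lambda).
$$
The integral projection $1-S_\sigma\lambda$ maps $H_j$ into $Z\cap H_j$, so $(U-1)H_j\subset G_{j-1}\subset H_{j-1}$.
Thus $U$ is a unipotent element of $GL_m(\Z)$, and $(U^{-1}-1)H_j\subset H_{j-1}$.
Proposition~\ref{prop:twist} therefore applies to $\lambda'=\lambda U^{-1}$.
The new rows $Uz$ form a basis of $\ker\lambda'\cap\Z^m$, so the new matrix is admissible by Lemma~\ref{lem:gale}.
\end{proof}

The bound in Theorem~\ref{thm:normal} depends on the dimension.
We remove this dependence by applying the theorem to a bounded sample of the columns.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a pattern \emph{valid} if all its members are admissible.
Any finite subset of the real affine span of a cell lies in the convex hull of $p+1$ points of the cell.
So, by Lemma~\ref{lem:convex}, a pattern is valid if and only if every choice of $p+1$ real points in the affine span of each cell gives an admissible tuple.
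This is a first-order sentence over $\R$, which is decidable by Tarski's theorem \cite{Tar}.
It therefore suffices to show that every projective toric manifold $X$ of Picard number $p$ is a member of a valid pattern whose number of cells and whose fixed entries are bounded by a computable function of $p$.

By Lemma~\ref{lem:parity}, $X=X(\pi^*\cF,Q)$ for a frame $\cF$ on $[r]$ with $r<2^p$.
Let $A_i$ be the set of columns over $i$. Then $(A_1,\ldots,A_r)$ is admissible.
We maintain a partition of each $A_i$ into \emph{pieces}, starting with one piece for each $i$, and refine it in rounds.

Suppose that there are $N$ pieces in total.
In each piece $D$, choose the vertices of a simplex of maximal volume in the affine span of $D$.
By Cramer's rule, every point of $D$ is an affine combination of these vertices with coefficients in $[-1,1]$.

Take $p+1$ copies of each chosen vertex.
They form a matrix with at most $N(p+1)^2$ columns, which is admissible for the pullback of $\cF$. Because of the repetitions, no index lies in every member of that frame.
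So it is a weight matrix of a projective toric manifold of Picard number $p$, and Theorem~\ref{thm:normal} applies with the bound
$$
B_N=2^{(N(p+1)^2+8)^{p+2}}.
$$
The theorem provides a change of basis of $\Z^p$, which we apply to all the $A_i$, and a number $d_u$ for each column $u$ of the sample.

For a chosen vertex $v$, let $d(v)$ be the largest $d_u$ among its copies.
Then the first $d(v)$ coordinates of $v$ are bounded by $B_N$, and the remaining coordinates are free in all its copies.
For a piece $D$, let $d(D)$ be the smallest $d(v)$ among its chosen vertices, attained at $v_D$.
The first $d(D)$ coordinates of every point of $D$ are then bounded by $(p+1)B_N$.
There are two cases.

\medskip
\noindent\textbf{Case 1. On some piece $D$, the first $d(D)$ coordinates are not constant.}
Split $D$ according to their values.
This replaces it by at most $(2(p+1)B_N+1)^p$ pieces of smaller affine dimension, and we start a new round.

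\medskip
\noindent\textbf{Case 2. On every piece $D$, the first $d(D)$ coordinates are constant.}
These coordinates define a cell $C_D\supset D$.
Let $C_i$ be the union of the $C_D$ over the pieces of $A_i$.
Then $X$ is a member of the pattern $(\cF;C_1,\ldots,C_r)$.

To see that the pattern is valid, take a finite subset of each $C_D$.
By Theorem~\ref{thm:normal}(2), we may move the $p+1$ copies of $v_D$ to arbitrary points of $C_D$, for all $D$ at once, without losing admissibility.
Choose these points so that their convex hull contains the given subset, and apply Lemma~\ref{lem:convex}.

\medskip
It remains to bound the process.
Record a round by the vector $(N_p,\ldots,N_0)$, where $N_l$ is the number of pieces of affine dimension $l$.
In Case~1, this vector decreases lexicographically, and its successor belongs to a finite set computable from the vector and $p$.
There are finitely many initial vectors.
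By K\H{o}nig's lemma, the tree of all sequences obeying these rules is finite, and it can be computed from $p$.
Hence Case~2 is always reached, with $N$, and so $B_N$, bounded by a computable function of $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
In the weight matrix given by Theorem~\ref{thm:normal}, replace each free entry by its residue $0$ or $1$ modulo~$2$.
The result is admissible, has entries bounded by $B$, and has the same reduction $\bar Q$.
Since $\row\lambda^\R=\ker\bar Q$, it gives the same $\lambda^\R$ up to row operations, and these lift to $GL_n(\Z)$.

So it suffices to search among the matrices with entries bounded by $B$.
One checks \eqref{eq:frame}, the determinants and the kernel modulo~$2$ directly, and the existence of a common interior point by linear programming.
For fixed $n$, the number $\log B$ is polynomial in $m$, and these checks take polynomial time.
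\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
By Lemma~\ref{lem:parity}, we need only consider the finitely many tuples with $r<2^p$.
If $\bar Q_J$ has an admissible lift for one $J$, then it has one for every $J$: choose one column over each $i$, and repeat it.
So we can select the tuples by applying Corollary~\ref{cor:decide} with $J=(2,\ldots,2)$.
The condition imposed on $J$ says exactly that the Picard number is $p$.

A subset of $[m]$ is a face of $K$ if and only if the fibers of $\pi$ that it contains are indexed by a face of $M$. Thus $K$ is an iterated wedge of $M$, as in \cite{CP1}.
If $\omega$ meets a fiber in a nonempty proper subset, then $K_\omega$ is a cone.
If $\omega=\pi^{-1}(I)$, then $K_\omega$ is obtained from $M_I$ by $\sum_{i\in I}(j_i-1)$ wedges, each of which is topologically a suspension.
Moreover, $\pi^{-1}(I)$ lies in $\row\lambda^\R$ if and only if $\sum_{i\in I}j_i\bar q_i=0$.
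The formula now follows from \eqref{eq:betti}.

Finally, fix the parities of the $j_i$.
The sets $I$ in the formula then form a fixed $\Z_2$-vector space $\Omega$, embedded in $\row\lambda^\R$.
A basis of the row space gives $n=\sum_ij_i-p$ coordinate functions, whose restrictions span the dual space $\Omega^*$.
Every spanning $n$-tuple in $\Omega^*$ arises in this way.
Let $n_\chi$ be the multiplicity of $\chi\in\Omega^*$ in the tuple. Then $\pi^{-1}(I)$ is a sum of $w(I)=\sum_{\chi(I)=1}n_\chi$ distinct rows.

Hence $X_J^\R$ is venustus if and only if there are integers $n_\chi\ge0$, with sum $n$ and with support spanning $\Omega^*$, such that
$$
\lceil w(I)/2\rceil=l+\sum_{i\in I}(j_i-1)\qquad\text{whenever $I\in\Omega$ and $\widetilde\beta_{l-1}(M_I)\ne0$.}
$$
This is a formula of Presburger arithmetic in $J$.
By \cite{GS}, any set of tuples of nonnegative integers defined by such a formula is a computable finite union of translates of finitely generated monoids.
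\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Picard number three}
Batyrev's classification \cite{Bat} amounts to two patterns.
The first has the frame $\{\{1,2,3\}\}$ and the cells $(1,*,*)$, $(0,1,*)$, $(0,0,1)$. Its members are towers of projective bundles.
The second has the frame $\{124,134,135,235,245\}$, and its cells are the columns of
$$
\begin{pmatrix}0&0&1&1&0\\0&1&1&0&-1\\1&0&*&*&1\end{pmatrix}.
$$
The five determinants are $\pm1$ for all values of the free entries.
For any member, $(2,1,t)$ is a common interior point of the cones once $t$ is large.

\subsection{Manifolds without fibrations}
Free entries cannot be avoided, as the Hirzebruch surfaces show.
Our proof also shows that fibrations are the only source of unboundedness.

\begin{proposition}
For fixed $n$ and $p$, there are only finitely many projective toric manifolds on which every nontrivial nef line bundle is big.
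\end{proposition}

\begin{proof}
If $\cW_0=\cW$, then Proposition~\ref{prop:bounded} bounds the coordinates of all normals in the basis given by a vertex. This leaves finitely many fans.

Otherwise, choose $j\ge1$ with $\cW_j=\cW\ne\cW_{j-1}$.
By Farkas' lemma, some $\eta\in\Z^m$ vanishes on $G_j$, is nonnegative on every $c_\alpha$, and is positive on one of them.
It defines a nontrivial nef line bundle.
It also vanishes on the positive relation supported on $E_1$. So its polytope $\{x : \langle v_i,x\rangle+\eta_i\ge0\text{ for all }i\}$ has empty interior, and the bundle is not big.
\end{proof}

\subsection{A non-projective family}
Start with the fan of the eight octants in $\R^3$, and consider the regions
$$
\{x\ge0,\ y\ge0\},\qquad\{y\le0,\ z\le0\},\qquad\{x\le0,\ z\ge0\},
$$
which have disjoint interiors.
For $a\in\Z$, put $v=(1,1,a)$. Replace the two octants of the first region by the four cones $\cone(e_1,v,\pm e_3)$ and $\cone(e_2,v,\pm e_3)$.
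Treat the other two regions in the same way, using $(a,-1,-1)$ and $(-1,a,1)$.
For every $a$, the result is a complete non-singular fan with $p=6$.

These fans have no normal form as in Theorem~\ref{thm:normal} with a bound independent of $a$, even if in (2) we ask only that the determinants remain $\pm1$.
Suppose that they do.
Each determinant is then constant as a function of each free entry.
By Cramer's rule, for every $\gamma\in\cF$, the last unit vector lies in the span of the $q_i$ with $i\in\gamma$ and $d_i=p$.
No index lies in every $\gamma$, so the columns with $d_i=p$ are linearly dependent.
They are bounded, so $\ker Q$ contains a bounded nonzero integer vector.
In other words, some nonzero integral linear function is bounded, independently of $a$, on all nine ray generators.
This is impossible for large $a$.

\section{Open problems}

The last example still depends polynomially on a free parameter. This suggests that a weaker form of Theorem~\ref{thm:main} may hold without projectivity.

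\begin{problem}
Do the complete non-singular fans over a given simplicial sphere form finitely many polynomial families, up to lattice automorphisms? Is their existence decidable?
\end{problem}

The refinement in the proof of Theorem~\ref{thm:main} gives a very rapidly growing bound, whereas one or two patterns suffice for $p\le3$.

\begin{problem}
Estimate the least number of patterns needed for Picard number $p$. Is the recognition of Delzant polytopes $\mathrm{NP}$-complete in some fixed dimension?
\end{problem}

Finally, Corollary~\ref{cor:real} treats one Picard number at a time, and it does not explain why the homology is concentrated when it is.

\begin{problem}
Describe the venustus projective real toric manifolds, uniformly in $p$, in terms of the relations $\cR_1,\ldots,\cR_k$ of Section~\ref{sec:shrink}.
\end{problem}

\end{document}
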